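\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sep}{\mathrm{sep}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Unbounded realization multiplicity]{A short proof that $p$-groups
have unbounded realization multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berg and Schultz proved that if $p^n>2$, then a field which realizes
$\F_p[\Z/p^n\Z]^k\rtimes\Z/p^n\Z$ as a Galois group does so at least $p^k$
times.  We give a short, self-contained proof, in which a direct computation
with Hilbert's Theorem~90 replaces the structure theory of Galois modules of
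$p$th power classes.
\end{abstract}


\maketitle

\parskip=10pt plus 2pt minus 2pt

\section{Introduction}

Once a finite group $H$ is known to be a Galois group over a field $F$, it is
natural to ask how often it occurs.  Let $\nu(H,F)$ count the Galois
extensions of $F$, inside a fixed separable closure, whose group is isomorphic
to $H$.  The least nonzero value
$$\nu(H)=\min\{\nu(H,F):\nu(H,F)\geq 1\}$$
is called the realization multiplicity of $H$.  An inequality $\nu(H)>1$ is a
restriction on all absolute Galois groups which a general profinite group need
not obey.

Answering a question of Jarden, Jensen \cite{J} found groups with $\nu(H)>1$,
and Jensen and Prestel \cite{JP} showed that $\nu$ is unbounded on $2$-groups.
Berg and Schultz then showed that $\nu$ is unbounded on $p$-groups for every
prime $p$.  Our aim is to give a simpler proof of their result, which reads as
follows.

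\begin{theorem}[{\cite[Th.~1.1]{BS}}]\label{th:main}
For every prime power $p^n>2$ and every integer $k\geq 0$,
$$\nu\left(\F_p[\Z/p^n\Z]^k\rtimes\Z/p^n\Z\right)\geq p^k.$$
\end{theorem}

The proof in \cite{BS} fixes a cyclic extension $K/F$ of degree $p^n$ and
studies the Galois module $J$ which parametrizes the elementary abelian
$p$-extensions of $K$.  The difficulty is to show that $J$ is not free.  When
$F$ contains a primitive $p$th root of unity, this is deduced from the
decomposition of $J$ into indecomposables, which Min\'a\v{c}, Schultz and
Swallow obtained by a long induction \cite[Th.~2]{MSS1}.  For the other fields
of characteristic different from $p$, it is deduced from a descent of that
decomposition \cite[Th.~2]{MSS2}, and in characteristic $p$ from Witt's
theorem on embedding problems \cite{Wi}.  Schultz's later enumeration of the
solutions to a wider class of embedding problems \cite{S} also rests on the
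structure of $J$.

We use none of these results, and we do not need $J$ or its duality theory.
We show directly that if $s$ lifts a generator of $\Gal(K/F)$, then $s^{p^n}$
acts nontrivially on some cyclic extension of $K$ of degree $p$.  In a
semidirect product the generator has a lift of order $p^n$, so this extension
cannot lie in a given realization of our group.  Adjoining it leaves room for
$p^k$ realizations.

Several ingredients have earlier sources.  The computations in section
\ref{sec:lifting} adapt those in the classical proof of the Artin--Schreier
theorem \cite{AS} and in Albert's construction of cyclic extensions in
characteristic $p$ \cite{A}.  Away from characteristic $p$, the element
$\delta$ that we use is the one with which \cite[\S1.2]{MSS1} shows that
``exceptional elements'' exist, and the quantity that we compute is
Waterhouse's index (see \cite{Wa} and \cite[\S3]{MSS2}).  Its nontriviality is
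contained in \cite[Th.~2]{MSS2}; for $n=1$ and fields with $p$th roots of
unity, a direct argument appears in \cite[\S1]{BLMS}.  Our final count is a
dual form of \cite[Prop.~4.2]{BS}.  What we add is a direct treatment of all
fields, in which the transfer replaces the descent of module decompositions,
and the observation that this alone suffices for the theorem.

Section \ref{sec:notation} fixes notation and recalls two facts from group
theory.  Section \ref{sec:lifting} constructs the extra extension of degree
$p$.  Section \ref{sec:counting} deduces Theorem \ref{th:main}, and closes
with a separate remark showing that the bound is exact for $k\geq2$.

\section{Notation and Standard Facts}\label{sec:notation}

We fix a prime power $q=p^n>2$, a cyclic group $G=\langle\sigma\rangle$ of
order $q$, and the free module $A=\F_p[G]^k$.  Put
$N=1+\sigma+\cdots+\sigma^{q-1}$.  An element of $\F_p[G]$ is fixed by $G$
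exactly when all its coefficients are equal, so
$$A^G=NA\qquad\text{and}\qquad |A^G|=p^k.$$

All extensions of $F$ lie in a fixed separable closure $F^{\sep}$, and we write
$\Gamma_K=\Gal(F^{\sep}/K)$.  Beyond Galois theory we use only the following
textbook facts \cite[Ch.~VI, \S\S5--6]{L}.  If $K/F$ is cyclic and $s$
generates its group, then the trace is surjective, each element of norm $1$
has the form $s(\delta)/\delta$, and each element of trace $0$ has the form
$s(\delta)-\delta$ (Hilbert~90).  In characteristic $p$, if $y\notin K$ and
$y^p-y\in K$, then $K(y)/K$ is cyclic of degree $p$.

The two lemmas below are well known, and we include their proofs for
completeness.  The first will identify our Galois groups.

\begin{lemma}\label{le:split}
Every extension $1\to A\to E\to G\to 1$ which induces the given action on $A$
splits, so that $E\simeq A\rtimes G$.
\end{lemma}

\begin{proof}
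Let $t\in E$ lift $\sigma$.  Then $t^q$ lies in $A$ and commutes with $t$, so
$t^q=Na$ for some $a\in A$.  The lift $a^{-1}t$ satisfies
$(a^{-1}t)^q=(Na)^{-1}t^q=1$.
\end{proof}

The second is the transfer, which will allow us to remove a root of unity
after adjoining it.

\begin{lemma}\label{le:transfer}
Let $H$ be an open normal subgroup of a profinite group $\Gamma$, with coset
representatives $t_1,\dots,t_d$, and let $\chi$ be a continuous homomorphism
from $H$ to a finite abelian group.  Then
$h\mapsto\prod_i\chi(t_i^{-1}ht_i)$ extends to a continuous homomorphism
$\psi$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ permute the indices by $gt_iH=t_{g(i)}H$, and set
$\psi(g)=\prod_i\chi(t_{g(i)}^{-1}gt_i)$.  This is a homomorphism because
$$t_{gg'(i)}^{-1}\,gg'\,t_i=
\bigl(t_{gg'(i)}^{-1}\,g\,t_{g'(i)}\bigr)\bigl(t_{g'(i)}^{-1}\,g'\,t_i\bigr).$$
Since $H$ fixes every index, $\psi$ has the stated form on $H$.  It is
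continuous on this open subgroup, and hence on $\Gamma$.
\end{proof}

\section{Lifting a generator}\label{sec:lifting}

Everything that we need to know about fields is contained in the following

\begin{proposition}\label{prop:lift}
Let $K/F$ be cyclic of degree $q$, and let $s\in\Gamma_F$ restrict to a
generator of $\Gal(K/F)$.  Then $s^q$ acts nontrivially on some cyclic
extension $K'/K$ of degree $p$.
\end{proposition}

\begin{proof}
Suppose first that $F$ has characteristic $p$.  Choose $\theta\in K$ with
$\Tr_{K/F}(\theta)=1$.  Then $\theta^p-\theta$ has trace $0$, so it equals
$s(\delta)-\delta$ for some $\delta\in K$.  Let $y^p-y=\delta$.  The element
$c=s(y)-y-\theta$ satisfies $c^p=c$, so $c\in\F_p$ and
$$s^q(y)-y=\sum_{i=0}^{q-1}s^i(\theta+c)=1.$$
In particular $y\notin K$, and we take $K'=K(y)$.

Now suppose that the characteristic is not $p$.  Let $\xi$ be a primitive
$p$th root of unity and put $\hat K=K(\xi)$.  This field is abelian over $F$,
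and $d=[\hat K:K]$ divides $p-1$.  It suffices to prove the proposition for
$s^{p-1}$ in place of $s$, so we may assume that $s(\xi)=\xi$.  With $r=q/p$,
the automorphism $s^r$ then has order $p$ on $\hat K$ and fixes $\xi$.  As
$\xi^p=1$, Hilbert~90 gives $\delta\in\hat K^\times$ with
$s^r(\delta)=\xi\delta$.  Let $y^p=\delta$, and consider the continuous
homomorphism
$$\chi:\Gamma_{\hat K}\to\langle\xi\rangle,\qquad \chi(h)=h(y)/y.$$

Let $u\in\Gamma_F$ be any element which agrees with $s$ on $\hat K$, and put
$\eta=u^r(y)/y$.  Then $\eta^p=\xi$, so $u(\eta)=\xi^j\eta$ for some $j$.  By
telescoping,
\begin{equation}\label{eq:index}
\chi(u^q)=\prod_{i=0}^{p-1}u^{ri}(\eta)
=\eta^p\,\xi^{\,jr\,p(p-1)/2}=\xi.
\end{equation}
The last equality holds because either $p$ is odd, or $p=2$ and $r$ is even.

Apply Lemma \ref{le:transfer} to $\Gamma_{\hat K}\subseteq\Gamma_K$ to obtain
$\psi:\Gamma_K\to\langle\xi\rangle$.  Since $\hat K/F$ is abelian, each
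$t_i^{-1}st_i$ agrees with $s$ on $\hat K$, and so \eqref{eq:index} gives
$$\psi(s^q)=\prod_{i=1}^d\chi\bigl((t_i^{-1}st_i)^q\bigr)=\xi^d\neq1.$$
We take $K'$ to be the fixed field of $\ker\psi$.
\end{proof}

\begin{remark*}
The hypothesis $q>2$ is used only in \eqref{eq:index}.  The extension
$\mathbb{C}/\mathbb{R}$ shows that the proposition needs it.
\end{remark*}

\section{Counting realizations}\label{sec:counting}

It remains to turn one extra extension of degree $p$ into $p^k$ realizations
of $A\rtimes G$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $\Gal(L/F)=A\rtimes G$, and let $K$ be the fixed field of $A$.
Choose $s\in\Gamma_F$ which restricts to $(0,\sigma)$ on $L$.  Then $s^q$ is
trivial on $L$, so the field $K'$ of Proposition \ref{prop:lift} is not
contained in $L$.

Let $M$ be the compositum of $L$ and the $F$-conjugates of $K'$, each of which
is cyclic of degree $p$ over $K$.  Then $M/F$ is a finite Galois extension and
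$B=\Gal(M/K)$ is an elementary abelian $p$-group, so conjugation makes $B$ an
$\F_p[G]$-module.  Restriction to $L$ is a surjective module homomorphism
$B\to A$ with kernel $C=\Gal(M/L)\neq0$.  Since $A$ is free, we may write
$$B=A\oplus C.$$

Because $(\sigma-1)^q=0$ in $\F_p[G]$, we have $(\sigma-1)C\neq C$.  Choose a
nonzero linear map $\lambda:C\to\F_p$ which vanishes on $(\sigma-1)C$.  For
each $z\in A^G$, the map
$$\pi_z:B\to A,\qquad \pi_z(a,c)=a+\lambda(c)z$$
is a surjective module homomorphism.  Its kernel is therefore normal in
$\Gal(M/F)$, and the fixed field $L_z$ of this kernel is Galois over $F$ with
$\Gal(L_z/K)\simeq A$ as a module.  Lemma \ref{le:split} gives
$\Gal(L_z/F)\simeq A\rtimes G$.

Finally, fix $c\in C$ with $\lambda(c)=1$.  Then $(-z,c)$ lies in $\ker\pi_w$
if and only if $w=z$.  Hence the $p^k$ fields $L_z$ are distinct.
\end{proof}

Every $L_z$ contains $K$, so, as in \cite{BS}, the bound already holds for the
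embedding problem $A\rtimes G\to G$ over $K/F$ whenever that problem has a
solution.  We end with an observation which plays no part in the proof, and
which we have not seen recorded.

\begin{remark*}
For $k\geq2$, equality holds in Theorem \ref{th:main}.  The free profinite
product of two absolute Galois groups is an absolute Galois group
\cite{E,K}, and $\hat\Z^k$ is the absolute Galois group of
$\mathbb{C}((T_1))\cdots((T_k))$.  So some field $F$ has
$\Gamma_F\simeq\hat\Z*\hat\Z^k$.  Let $x$ and $y_1,\dots,y_k$ generate the two
factors, and let $e_1,\dots,e_k$ be the standard basis of $A$.  The assignment
$x\mapsto\sigma$, $y_i\mapsto e_i$ realizes $A\rtimes G$ over $F$.

Now let $\phi:\Gamma_F\to A\rtimes G$ be any continuous surjection, and put
$I=(\sigma-1)A$, the kernel of $N$ on $A$.  The $k+1$ generators map to a
basis of $A/I\times G/G^p\simeq\F_p^{k+1}$.  The abelian group
$Y=\phi(\hat\Z^k)$ thus has an image of dimension $k\geq2$ there, while
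$Y/(Y\cap A)$ is cyclic.  Hence $Y$ contains some $a\in A\setminus I$.  As
$Na\neq0$, no nontrivial element of $G$ fixes $a$, and so $Y\subseteq A$.  It
follows that $\phi(x)$ projects to a generator of $G$ and, by Nakayama's
lemma, that the $\phi(y_i)$ form an $\F_p[G]$-basis of $A$.  After composing
$\phi$ with an automorphism of $A\rtimes G$, we therefore have $\phi(y_i)=e_i$
and $\phi(x)=(b,\sigma)$ for some $b\in A$.  Conjugation by $A$ fixes the
$e_i$ and changes $b$ by an arbitrary element of $I$.  So there are at most
$|A/I|=p^k$ possibilities for $\ker\phi$.
\end{remark*}

\end{document}
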